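\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gw}{\mathcal{GW}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-unitarity of Galilean $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
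It is proved that the Galilean $W_3$ algebra with $c_M\ne0$ has no unitary representation in which the Virasoro field is an operator-valued distribution. No highest weight or positive energy condition is imposed, so the result applies to the induced representations proposed for higher spin gravity in flat space. The same is shown for the Galilean $W$-algebra of every simple Lie algebra of rank at least two, under a domain condition on the products in its brackets. In rank one such representations exist for all real central charges.
\end{abstract}
\maketitle

\section{Introduction}
Galilean $W$-algebras are the asymptotic symmetry algebras of higher spin gravity in three-dimensional flat space (see \cite{AB}, \cite{GMPT}). They also arise by contracting two copies of an ordinary $W$-algebra (cf.\ \cite{RR}). Each generator of the latter gives rise to two fields $L^a$ and $M^a$. The fields $M^a$ commute, and the fields $L^a$ act on them through the classical Poisson bracket. The Virasoro algebra leads in this way to the Galilean conformal algebra (GCA), or BMS$_3$ algebra, which is a Lie algebra. The first non-linear example is the Galilean $W_3$ algebra. Radobolja \cite{R} constructed it as a vertex algebra, proved that it is simple, and classified its irreducible Verma modules by means of their invariant form. This form is indefinite. Thus one is left with the question whether the algebra can act on a Hilbert space at all, as the symmetry of a quantum theory should. The $W_3$ algebra itself can, for every $c\ge2$ (cf.\ \cite{CTW}).

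The literature suggests two opposite answers. Grumiller, Riegler and Rosseel \cite{GRR} showed that unitarity of highest weight modules forces the central charge $c_M$ to vanish, and then removes the higher spin states. However, unitary highest weight modules with $c_M\neq0$ do not exist for GCA either, and GCA does have unitary representations of another kind. These are the induced representations of Barnich and Oblak \cite{BO}. Campoleoni, Gonz\'alez, Oblak and Riegler \cite{CGOR1}, \cite{CGOR2} therefore proposed to represent the higher spin algebras by induction as well, and matched the resulting characters with one-loop partition functions. The inner product in this proposal requires a measure on an infinite-dimensional orbit. In rank one suitable measures are known from \cite{MM} and \cite{S}. As far as we know, their existence in higher rank has remained open, and there has been no result which covers arbitrary representations.

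In this paper we show that the answer in higher rank is negative. We consider operators on a common invariant domain in a Hilbert space, and call a representation \emph{tempered} if the Virasoro field, applied to at least one non-zero vector, is a distribution. Our first result is that \emph{the Galilean $W_3$ algebra with $c_M\ne0$ has no tempered unitary representation} (Theorem \ref{main3}). Nothing is assumed about the spectrum of any operator, about irreducibility or about self-adjointness. The theorem holds for both real forms and for every $c_L$. It does not depend on the ordering of non-linear terms, which is where the Galilean algebra of \cite{R} and the ultrarelativistic algebra of \cite{CGOR2} differ. In Section \ref{higher} we prove the same statement for the Galilean $W$-algebra of every simple Lie algebra $\g$ of rank at least two (Theorem \ref{maing}). In Section \ref{rankone} we check that the measures of \cite{MM}, \cite{S} give representations of GCA which satisfy all our hypotheses. Hence tempered unitary representations exist if and only if $\g=\mathfrak{sl}_2$ (Corollary \ref{iff}).

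The proof compares two facts. By the uncertainty inequality, a tempered Virasoro field prevents the modes of $M(z)$ from decaying faster than every power. On the other hand, we show that just three modes $W(0)$, $W(\pm1)$ of the spin 3 field force such decay on every vector. Classically the modes $W(\pm1)$ generate Boussinesq equations whose dispersion coefficient has zeros on the circle. Our estimate is an operator version of the positive commutator arguments used to prove smoothing for dispersive equations (cf.\ \cite{K}, and \cite{CG} for degenerate dispersion). No results of that theory are needed.

Throughout the paper $c_M\ne0$, and products of commuting fields are given by the usual series of modes, as in \cite{R} and \cite{CGOR2}. In Appendix \ref{wick} we show that for $W_3$ nothing changes if a divergent constant is subtracted from the series. For general $\g$ we assume that a Sobolev norm which controls these products is dominated by an operator on the domain. For $W_3$ no such assumption is made. We do not treat operator-valued counterterms, or $W$-algebras of non-principal nilpotent elements.

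\section{Definitions}\label{defs}
Let $D\ne0$ be a complex inner product space, with inner product linear in the second argument. By an \textbf{operator} we mean a linear map $D\to D$, and by a \textbf{field} a sequence $X$ of operators $X(n)$, $n\in\Z$, called its modes. A field $X$ is
\begin{itemize}
\item \textbf{Hermitian up to a phase} if there is $\eps_X\in\C$, $|\eps_X|=1$, such that
\[
\<\phi,X(n)\psi\>=\eps_X\<X(-n)\phi,\psi\>,\qquad \phi,\psi\in D,\ n\in\Z;
\]
\item \textbf{tempered at} $\psi\in D$ if $\|X(n)\psi\|$ is bounded by a polynomial in $|n|$.
\end{itemize}
The second condition says that $\sum_nX(n)\psi\,e^{-\iu nx}$ is a distribution on the circle with values in the completion of $D$.

Let $F$ be a differential polynomial in mutually commuting fields, where $(\partial X)(k)=-\iu kX(k)$. We write $F_R(k)$ for the $k$-th mode of $F$, computed after all modes of the fields with index outside $[-R,R]$ have been replaced by zero. For example
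\[
(M^2)_R(k)=\sum_{i+j=k,\ |i|,|j|\le R}M(i)M(j).
\]
An operator $A$ is the \textbf{weak limit} of operators $A_R$ if $\<\phi,A_R\psi\>\to\<\phi,A\psi\>$ for all $\phi,\psi\in D$. Taking $\phi=A\psi$ we see that in this case
\begin{equation}\label{fatou}
\|A\psi\|\le\limsup_{R\to\infty}\|A_R\psi\|.
\end{equation}
We also put $[k]=1+|k|$.

\subsection{Galilean $W_3$ algebra}
The algebra $\gw_3(c_L,c_M)$ of \cite{R} is generated by fields $L$, $M$ of conformal weight 2 and $W$, $V$ of conformal weight 3. All modes of $M$ and $V$ commute with each other, and
\begin{align}
[L(n),M(k)]&=(n-k)M(n+k)+\delta_{n+k,0}\frac{n^3-n}{12}c_M,\label{LM}\\
[W(n),M(k)]&=(n-2k)V(n+k),\label{WM}\\
[W(n),V(k)]&=\frac{n-k}{30}\Big((2n^2+2k^2-nk-8)M(n+k)+\frac{96}{c_M}\Theta(n+k)\Big)\label{WV}\\
&\qquad+\delta_{n+k,0}\frac{n(n^2-1)(n^2-4)}{360}c_M,\nonumber
\end{align}
where $\Theta=M^2$.

\begin{definition}\label{def3}
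A \emph{unitary representation} of $\gw_3(c_L,c_M)$ consists of fields $L$, $W$, $M$, $V$, $\Theta$ on $D$ such that
\begin{enumerate}
\item $L$, $W$, $M$, $V$ are Hermitian up to phases,
\item the modes of $M$ and $V$ commute, and (\ref{LM})--(\ref{WV}) hold,
\item $\Theta(k)$ is the weak limit of $(M^2)_R(k)$ for every $k\in\Z$.
\end{enumerate}
It is \emph{tempered} if $L$ is tempered at some non-zero vector.
\end{definition}

The remaining relations of the algebra are left out on purpose, since this makes a non-existence theorem stronger. In particular we omit $[W(n),W(k)]$, so $c_L$ and the ordering of the product $LM$ play no role. Invariance of $D$ under $\Theta(k)$ is not a separate requirement, because (\ref{WV}) expresses $\Theta(k)$ through a commutator. The real forms $\mathfrak{sl}(3,\R)$ and $\mathfrak{su}(2,1)$ correspond to $\eps_W=1$ and $\eps_W=-1$.

\subsection{Galilean $W$-algebra of a simple Lie algebra}
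Let $\g$ be a complex simple Lie algebra of rank $r$ and Coxeter number $h$. The degrees of its basic invariants are $d_1\le\dots\le d_r$, where $d_1=2$ and $d_r=h$. Each of these two degrees occurs once.

The classical $W$-algebra of $\g$ is a Poisson structure on $r$-tuples of functions $M^1,\dots,M^r$ on the circle $\T=\R/2\pi\Z$ (cf.\ \cite{DS}, \cite{BFO}). The Hamiltonian vector field of $\int\xi M^c\,dx$ has the form
\[
\delta M^a=H^{ac}\xi=\sum_{j\ge0}F^{ac}_j\,\xi^{(j)}.
\]
Give $M^a$ weight $d_a$ and $\partial$ weight 1. We use the standard primary generators, which have the following properties (see Appendix \ref{bracket}).
\begin{itemize}
\item[(P1)] The matrix operator $H$ is skew-adjoint and satisfies the Jacobi identity. Each $F_j^{ac}$ is a differential polynomial of weight $d_a+d_c-1-j$ with real coefficients.
\item[(P2)] For some real $t\ne0$ and all $a$ we have $H^{a1}\xi=t(\xi\,\partial M^a+d_a\xi'M^a)-\delta_{a,1}\xi'''$.
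\item[(P3)] At $M=0$ we have $H^{ac}=\delta_{a,c}(-1)^{d_a-1}\partial^{2d_a-1}$.
\end{itemize}
Write $M^a(x)=\sum_kM^a(k)e^{-\iu kx}$. Up to a constant factor, the Poisson bracket of $M^c(n)$ and $M^a(k)$ is
\begin{align}
\pi^{ca}(n,k)&=-\iu\sum_j(\iu n)^jF^{ac}_j(n+k)\label{pi}\\
&=\delta_{c,a}\delta_{n+k,0}\,n^{2d_a-1}+\sum_bp^{ca}_b(n,k)M^b(n+k)+Q^{ca}(n,k).\nonumber
\end{align}
Here $Q^{ca}$ collects the non-linear terms. By (P1), $p_b^{ca}$ is a homogeneous polynomial of degree $d_a+d_c-d_b-1$, and
\begin{equation}\label{real}
\overline{p^{ca}_b(n,k)}=-p^{ca}_b(-n,-k),\qquad n,k\in\Z.
\end{equation}

The Galilean $W$-algebra $\gw(\g)$ has generators $L^a$, $M^a$, where the $M^a$ commute and
\begin{equation}\label{LMg}
[L^c(n),M^a(k)]=\pi^{ca}(n,k).
\end{equation}
Once more the brackets of $L^a$ with $L^c$ will not be needed. We have fixed the value of $c_M$, since any other non-zero value is obtained by multiplying all $M^a$ by one constant. For $\g=\mathfrak{sl}_3$ the relations (\ref{LM})--(\ref{WV}) take the form (\ref{LMg}) after subtracting $c_M/24$ from $M(0)$ and rescaling the generators.

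\begin{definition}\label{defg}
A \emph{unitary representation} of $\gw(\g)$ consists of fields $L^a$, $M^a$ on $D$ such that
\begin{enumerate}
\item all these fields are Hermitian up to phases,
\item the modes of $M^1,\dots,M^r$ commute, and $[L^c(n),M^a(k)]$ is the weak limit of the truncations $\pi^{ca}_R(n,k)$,
\item there is an operator $N$ which commutes with all $M^a(k)$ and satisfies
\begin{equation}\label{dom}
\sum_{a,k}[k]^{2(h-1-d_a)}\|M^a(k)\psi\|^2\le\|N\psi\|^2,\qquad\psi\in D.
\end{equation}
\end{enumerate}
It is \emph{tempered} if $L^1$ is tempered at some non-zero vector.
\end{definition}

\begin{remark}
The brackets (\ref{pi}) are built from products of weight up to $2h-2$, such as $(\partial^{h-1-d_a}M^a)^2$. The left side of (\ref{dom}) is the Sobolev norm needed to define all such products. Condition (3) holds, for instance, if the zero modes of the squares $(\partial^jM^a)^2$ with $0\le j\le\max(0,h-1-d_a)$ exist as operators on $D$. Indeed, after multiplication by phases these zero modes are non-negative and commute with all $M^a(k)$, and we may take $N$ to be $1$ plus a large multiple of their sum.
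\end{remark}

\section{Unitary representations of Galilean $W_3$ algebra}\label{w3}
We first record two elementary lemmas, which will also be used in Section \ref{higher}.

\begin{lemma}\label{comm}
Let $A,B,A_i,B_i$ belong to a commutative algebra of operators on $D$ which is closed under adjoints, and let $\phi,\psi\in D$. Then
\begin{enumerate}
\item $\|A^*\psi\|=\|A\psi\|$ and $|\<A\phi,B\psi\>|\le\|B\phi\|\,\|A\psi\|$;
\item $\big\|\sum_iA_iB_i\psi\big\|^2\le\sum_{i,j}\|A_iB_j\psi\|^2$ for finite families $A_i$, $B_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A^*A=AA^*$ and $\<A\phi,B\psi\>=\<B^*\phi,A^*\psi\>$, which gives (1). By Lagrange's identity the difference between the right and the left side of (2) equals $\frac12\sum_{i,j}\|(A_iB_j^*-A_jB_i^*)\psi\|^2$.
\end{proof}

\begin{lemma}\label{flux}
Let $K$ be a field which is Hermitian up to the phase $\eps$. For any operators $X,Y$ and $\psi\in D$,
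\[
\<X\psi,[K(n),Y]\psi\>-\eps\<[K(-n),X]\psi,Y\psi\>=\eps\<XK(-n)\psi,Y\psi\>-\<X\psi,YK(n)\psi\>.
\]
\end{lemma}
\begin{proof}
Expand the commutators and use $\<X\psi,K(n)Y\psi\>=\eps\<K(-n)X\psi,Y\psi\>$.
\end{proof}

We apply Lemma \ref{flux} to modes $X$, $Y$ with a large index $k$. The commutators on the left then produce large powers of $k$, while on the right only the vector $\psi$ is changed. For this reason we prove estimates for all vectors of $D$ at once.

In what follows $k\to+\infty$, constants may depend on $\psi$ and $s$, and $\alpha_k$ denotes a non-negative square-summable sequence which may change from line to line. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\sum_{j\ge k}j^{-\sigma}\alpha_j=O(k^{1/2-\sigma}),\qquad\sigma>1/2.
\end{equation}

\begin{proposition}\label{smooth3}
In every unitary representation of $\gw_3(c_L,c_M)$, the norms $\|M(k)\psi\|$ and $\|V(k)\psi\|$ decay faster than any power of $|k|$, for all $\psi\in D$.
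\end{proposition}
\begin{proof}
For $s\ge0$ consider the statement
\begin{equation}\label{Rs3}
\sum_{k\in\Z}[k]^{2s}\|M(k)\psi\|^2<\infty\qquad\text{for all }\psi\in D.
\end{equation}
It is true for $s=0$, since $\sum_k\|M(k)\psi\|^2=|\<\psi,\Theta(0)\psi\>|$. We assume it for some $s$ and prove it for $s+\frac15$. By Lemma \ref{comm}(1) it is enough to consider $k>0$.

First we estimate the non-linear term. The operator $\Theta(0)$ commutes with $M(j)$, because its truncations do and $M(j)$ has an adjoint on $D$. Therefore
\[
\sum_{i,j}[j]^{2s}\|M(i)M(j)\psi\|^2=\sum_j[j]^{2s}\,|\<M(j)\psi,M(j)\Theta(0)\psi\>|,
\]
which is finite by (\ref{Rs3}) for $\psi$ and $\Theta(0)\psi$. In each term of $(M^2)_R(k)$ one of the two indices is at least $k/2$. So Lemma \ref{comm}(2) and (\ref{fatou}) give
\begin{equation}\label{theta}
\|\Theta(k)\psi\|\le2\Big(\sum_{i\in\Z}\sum_{j\ge k/2}\|M(i)M(j)\psi\|^2\Big)^{1/2}=O(k^{-s}).
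\end{equation}

Now fix $\psi$ and put
\[
m_k=\|M(k)\psi\|^2,\qquad v_k=\|V(k)\psi\|^2,\qquad\eps=\eps_W.
\]
For $n\in\{0,1\}$ and $k\ge3$ the relations (\ref{WM}) and (\ref{WV}) read
\begin{align*}
[W(n),M(k)]&=-(2k-n)V(k+n),\\
[W(-n),V(k+n)]&=-\frac{2k-n}{30}\,q_n(k)M(k)-\frac{16(k+2n)}{5c_M}\Theta(k),
\end{align*}
where
\[
q_0(k)=(k-2)(k+2),\qquad q_1(k)=(k+2)(k+3).
\]
Apply Lemma \ref{flux} with $K=W$, $X=V(k+n)$ and $Y=M(k)$. By Lemma \ref{comm}(1) its right side has absolute value at most
\[
v_{k+n}^{1/2}\big(\|M(k)W(-n)\psi\|+\|M(k)W(n)\psi\|\big)\le v_{k+n}^{1/2}k^{-s}\alpha_k.
\]
Using (\ref{theta}) and dividing by $(2k-n)/30$ we obtain
\[
|30v_{k+n}-\eps q_n(k)m_k|\le k^{-2s}\alpha_k+v_{k+n}^{1/2}k^{-1-s}\alpha_k.
\]
Since $m_k=O(k^{-2s})$, the case $n=0$ implies
\begin{equation}\label{vk}
v_k=O(k^{2-2s}).
\end{equation}
Substituting this back, we find
\begin{equation}\label{key}
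|30v_{k+n}-\eps q_n(k)m_k|\le k^{-2s}\alpha_k,\qquad n=0,1.
\end{equation}

Suppose that $\eps\ne1$. Then $|x-\eps y|\ge Cy$ for all $x,y\ge0$, with a constant $C>0$. So (\ref{key}) with $n=0$ gives $m_k=O(k^{-2s-2})$.

Suppose that $\eps=1$. We eliminate $v_{k+1}$ from (\ref{key}) for $(n,k)=(1,k)$ and $(0,k+1)$. As $q_0(k+1)=(k-1)(k+3)$, the result is
\[
|(k+2)m_k-(k-1)m_{k+1}|\le k^{-2s-1}\alpha_k.
\]
The numbers $\gamma_k=m_k/(k^3-k)$ satisfy
\begin{equation}\label{gamma}
\gamma_k-\gamma_{k+1}=\frac{(k+2)m_k-(k-1)m_{k+1}}{(k-1)k(k+1)(k+2)},
\end{equation}
and $\gamma_k\to0$. Summing from $k$ to infinity and using (\ref{tail}) we get $\gamma_k=O(k^{-2s-9/2})$.

In both cases $m_k=O(k^{-2s-3/2})$, so $\sum_k k^{2s+2/5}m_k<\infty$. Thus (\ref{Rs3}) holds for all $s$, and the statement about $V$ follows from (\ref{vk}).
\end{proof}

\begin{theorem}\label{main3}
Let $c_L,c_M\in\C$, $c_M\ne0$. In a unitary representation of $\gw_3(c_L,c_M)$, neither $L$ nor $W$ is tempered at any non-zero vector. In particular, $\gw_3(c_L,c_M)$ has no tempered unitary representation.
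\end{theorem}
\begin{proof}
Let $\psi\ne0$. By (\ref{LM}),
\[
\Big|\frac{n^3-n}{12}c_M\|\psi\|^2+2n\<\psi,M(0)\psi\>\Big|=|\<\psi,[L(n),M(-n)]\psi\>|\le\big(\|L(n)\psi\|+\|L(-n)\psi\|\big)\|M(n)\psi\|.
\]
The left side grows like $n^3$. By Proposition \ref{smooth3}, $\|L(n)\psi\|+\|L(-n)\psi\|$ grows faster than any power of $n$. The same argument applies to $W$, since $\<\psi,[W(n),V(-n)]\psi\>=\frac{c_M}{360}n^5\|\psi\|^2+O(n^3)$ by (\ref{WV}).
\end{proof}

\begin{remark}
Temperedness is automatic in the situations considered in the literature. If $L(n)\psi=0$ for large $n$, the Virasoro relations give $\|L(-n)\psi\|^2=O(n^3)$. So the theorem contains the non-existence of unitary highest weight modules with $c_M\ne0$ (cf.\ \cite{GRR}). If $L$ comes from a projective unitary representation of $\operatorname{Diff}(\T)$, then it is tempered at every smooth vector.
\end{remark}

\begin{remark}
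In the induced representations of \cite{CGOR1}, \cite{CGOR2} the states are square-integrable functions of the pair $(M,V)$, and $M(k)$, $V(k)$, $\Theta(k)$ act by multiplication. Theorem \ref{main3} shows that there is no measure for which the algebra acts unitarily on a non-zero space of such functions with $L$ tempered. This remains so if the wave functions are vector-valued, if several orbits are combined, or if an orbit is completed by adding non-smooth points with $M\in L^2(\T)$.
\end{remark}

\section{Galilean $W$-algebras of higher rank}\label{higher}
In this section $r\ge2$, so $h\ge3$, and we fix a unitary representation of $\gw(\g)$. For $s\ge h-1$ consider the statement
\begin{equation}\label{Rs}
\sum_{a,k}[k]^{2(s-d_a)}\|M^a(k)\psi\|^2<\infty\qquad\text{for all }\psi\in D.
\end{equation}
By (\ref{dom}) it holds for $s=h-1$. We shall improve $s$ as in Section \ref{w3}. Since the brackets are no longer explicit, we first estimate their non-linear terms and then describe their linear terms.

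\subsection{Non-linear terms}
\begin{lemma}\label{prod}
Assume (\ref{Rs}). Let $F$ be a differential monomial in the $M^a$ with $p\ge2$ factors and of weight $w\le2h-2$. Then for every $\psi\in D$
\[
\sup_R\|F_R(k)\psi\|=O(k^{w-2-s}).
\]
\end{lemma}
\begin{proof}
Let $F=\prod_i\partial^{j_i}M^{a_i}$ and $w_i=j_i+d_{a_i}\ge2$. The operator $F_R(k)$ is a finite sum over $k_1+\dots+k_p=k$. We split it into $p!$ parts according to the order of the numbers $\kappa_i=[k_i]$. After renumbering the factors, it suffices to consider a part in which $\kappa_1\ge\dots\ge\kappa_p$. Put
\[
x_1(l)=[l]^{s-d_{a_1}}M^{a_1}(l),\qquad x_i(l)=[l]^{h-1-d_{a_i}}M^{a_i}(l),\quad i\ge2.
\]
This part equals $\sum m(k_1,\dots,k_p)\,x_1(k_1)\cdots x_p(k_p)$, with scalar coefficients such that
\[
|m|\prod_{i\ge3}\kappa_i\le\kappa_1^{w_1-s}\kappa_2^{w_2-h+1}\prod_{i\ge3}\kappa_i^{w_i-h+2}\le\kappa_1^{w-w_2-s}\kappa_2^{w_2-h+1}.
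\]

We claim that the right side is at most $Ck^{w-2-s}$. Note that $\kappa_1\ge k/p$. If $|k_1|\le2k$, then $\kappa_1$ is comparable to $k$, and the claim follows from $\kappa_2^{w_2-h+1}\le\kappa_2^{w_2-2}\le\kappa_1^{w_2-2}$. If $|k_1|>2k$, then $(p-1)|k_2|\ge|k_1|/2$, so $\kappa_2$ is comparable to $\kappa_1$ and the right side is at most $C\kappa_1^{w-s-h+1}$. This exponent is at most $0$ and at most $w-2-s$, so the claim follows again.

For fixed $k_3,\dots,k_p$ we apply Lemma \ref{comm}(2) to the sum over $k_1$ and $k_2$. Then we sum over $k_3,\dots,k_p$, using the Cauchy--Schwarz inequality and $\sum_l[l]^{-2}<\infty$. The norm of our part, applied to $\psi$, is thus at most
\[
Ck^{w-2-s}\Big(\sum_{k_1,\dots,k_p\in\Z}\|x_1(k_1)\cdots x_p(k_p)\psi\|^2\Big)^{1/2}.
\]
By $p-1$ applications of (\ref{dom}) the last sum is at most $\sum_l\|x_1(l)N^{p-1}\psi\|^2$. This is finite by (\ref{Rs}) for the vector $N^{p-1}\psi$.
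\end{proof}

All $F^{ac}_j$ have weight at most $2h-2$, except for $F_0^{rr}$. Skew-adjointness of $H^{rr}$ gives $2F^{rr}_0=-\sum_{j\ge1}(-\partial)^jF_j^{rr}$, and truncation respects this identity. So Lemma \ref{prod} and (\ref{fatou}) show that under the assumption (\ref{Rs}), for fixed $n$,
\begin{equation}\label{Q}
\|Q^{ca}(n,k)\psi\|=O(k^{d_a+d_c-3-s}).
\end{equation}
Here $Q^{ca}(n,k)$ is the operator obtained from $[L^c(n),M^a(k)]$ by subtracting the constant and linear terms of (\ref{pi}).

\subsection{Linear terms}
Fix $c\ge2$ and put $\mu=d_c-1\ge2$. For $k>0$ we normalise the modes by
\[
u^a_k=k^{1/2-d_a}M^a(k).
\]
For $|n|\le1$ and $k\ge2$ we then have
\begin{equation}\label{Ku}
[L^c(n),u_k^a]=\sum_bT_n^{ab}(k)\,u^b_{k+n}+k^{1/2-d_a}Q^{ca}(n,k),
\end{equation}
where
\[
T^{ab}_n(k)=k^{1/2-d_a}(k+n)^{d_b-1/2}p^{ca}_b(n,k)=k^\mu(1+n/k)^{d_b-1/2}p_b^{ca}(n/k,1).
\]
Hence there are constant $r\times r$ matrices $A_c$ and $B_c$ such that
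\begin{equation}\label{T}
T_0(k)=k^\mu A_c,\qquad T_1(k)=k^\mu\big(A_c+B_c/k+O(k^{-2})\big).
\end{equation}

\begin{lemma}\label{lin}
\begin{enumerate}
\item We have $T_{-n}(k+n)^*=T_n(k)+O(k^{-d_c})$. In particular, $A_c$ is Hermitian.
\item The matrix $\sum_{c\ge2}A_c^2$ is positive definite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $l=k+n$ and evaluate the classical Jacobi identity for $M^c(n)$, $M^a(k)$, $M^b(-l)$ at $M=0$. Non-linear terms do not contribute, so (\ref{pi}) gives
\[
p^{ca}_b(n,k)\,l^{2d_b-1}+p^{cb}_a(n,-l)\,k^{2d_a-1}=p^{ab}_c(k,-l)\,n^{2d_c-1}=O(k^{d_a+d_b-d_c-1}).
\]
By (\ref{real}) we have $p_a^{cb}(n,-l)=-\overline{p_a^{cb}(-n,l)}$. Division by $k^{d_a-1/2}l^{d_b-1/2}$ proves the claim.

(2) From (P2) and skew-symmetry we get $\pi^{c1}(n,k)=t(n-(d_c-1)k)M^c(n+k)$. Thus the first row of $A_c$ has the entries $A_c^{1b}=-t(d_c-1)\delta_{b,c}$. Suppose that $A_cv=0$ for all $c\ge2$. The first rows show that $v^c=0$ for $c\ge2$. Then $0=(A_2v)^2=\overline{A_2^{12}}\,v^1$, so $v=0$. Hence the Hermitian matrices $A_c$ have no common kernel.
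\end{proof}

\subsection{Decay of the commuting fields}
\begin{proposition}\label{smoothg}
The statement (\ref{Rs}) holds for all $s$.
\end{proposition}
\begin{proof}
We assume (\ref{Rs}) for some $s\ge h-1$ and prove it for $s+\frac15$. The assumption means that $\|u^a_k\psi\|\le k^{1/2-s}\alpha_k$ for every $\psi\in D$. Fix $\psi$ and let $S_k$ be the positive semidefinite matrix with entries
\[
S_k^{ab}=\<u_k^b\psi,u_k^a\psi\>.
\]
Its norm is at most $k^{1-2s}\alpha_k^2$.

Fix $c\ge2$, and write $A=A_c$, $B=B_c$ and $\eps=\eps_{L^c}$. For $n=0,1$ apply Lemma \ref{flux} with $K=L^c$, $X=u^b_{k+n}$ and $Y=u_k^a$. Its right side is $O(k^{1-2s}\alpha_k^2)$. By (\ref{Q}), the non-linear terms of (\ref{Ku}) contribute $O(k^{\mu-1-2s}\alpha_k)$ to its left side. Since $\mu\ge2$, we obtain
\[
T_n(k)S_{k+n}-\eps S_kT_{-n}(k+n)^*=O(k^{\mu-1-2s}\alpha_k).
\]
By (\ref{T}) and Lemma \ref{lin}(1) this becomes
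\begin{align}
AS_k-\eps S_kA&=O(k^{-1-2s}\alpha_k),\label{e0}\\
(A+B/k)S_{k+1}-\eps S_k(A+B/k)&=O(k^{-1-2s}\alpha_k).\label{e1}
\end{align}

If $\eps\ne1$, we multiply (\ref{e0}) by $A$ and take the trace. This gives $\tr(A^2S_k)=O(k^{-1-2s})$.

If $\eps=1$, we do the same with (\ref{e1}) and get
\[
\tr\big((A^2+AB/k)S_{k+1}\big)-\tr\big((A^2+BA/k)S_k\big)=O(k^{-1-2s}\alpha_k).
\]
By (\ref{e0}) we have $\tr((BA-AB)S_k)=\tr(B(AS_k-S_kA))=O(k^{-1-2s}\alpha_k)$. Therefore the numbers
\[
\varphi_k=\tr\big((A^2+AB/k)S_k\big)
\]
satisfy $\varphi_{k+1}-\varphi_k=O(k^{-1-2s}\alpha_k)$. Since $\varphi_k\to0$, it follows from (\ref{tail}) that $\varphi_k=O(k^{-1/2-2s})$.

In both cases
\[
\tr(A_c^2S_k)=O(k^{-1/2-2s}+k^{-2s}\alpha_k^2).
\]
We sum over $c\ge2$. By Lemma \ref{lin}(2) and positivity of $S_k$, the same bound holds for $\tr S_k$. Consequently
\[
\sum_{k\ge2}k^{2(s+1/5)-1}\tr S_k\le C\sum_{k\ge2}\big(k^{-11/10}+\alpha_k^2\big)<\infty.
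\]
Together with Lemma \ref{comm}(1) for negative $k$, this is (\ref{Rs}) for $s+\frac15$.
\end{proof}

\begin{theorem}\label{maing}
Let $\g$ be a simple Lie algebra of rank at least two. Then $\gw(\g)$ has no tempered unitary representation.
\end{theorem}
\begin{proof}
By (P2) we have $[L^1(n),M^1(-n)]=2tnM^1(0)+n^3$. So for every $\psi\in D$
\[
\big|n^3\|\psi\|^2+2tn\<\psi,M^1(0)\psi\>\big|\le\big(\|L^1(n)\psi\|+\|L^1(-n)\psi\|\big)\|M^1(n)\psi\|.
\]
If $L^1$ is tempered at $\psi$, the right side tends to zero by Proposition \ref{smoothg}. Hence $\psi=0$.
\end{proof}

\begin{remark}
For $c\ge2$ we used only the modes $L^c(0)$ and $L^c(\pm1)$, which belong to the global higher spin Lorentz symmetry. The gain in regularity comes from the inequality $\mu\ge2$, that is, from spin at least 3. For the Virasoro field $\mu=1$, and the right side of Lemma \ref{flux} is too large to give any gain.
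\end{remark}

\section{Realisation of unitary representations in rank one}\label{rankone}
We now show that our hypotheses can be satisfied by GCA. It is spanned by the modes of the commuting field $M$ and of a Virasoro field $L$ of central charge $c_L$, subject to (\ref{LM}). The representations below are induced representations in the sense of \cite{BO}, built from measures of the type introduced in \cite{MM} and \cite{S}. What has to be checked is the existence of a suitable invariant domain.

Fix $m\ge4$. Let $E$ be the space of real $C^{m-1}$ functions on $\T$ with mean zero. Let $\nu$ be the Gaussian measure on $E$ whose Cameron--Martin space $H$ consists of the Sobolev $H^m$ functions with mean zero. We identify $\T\times E$ with the orientation preserving $C^m$ diffeomorphisms of $\T$ by
\[
(\theta,\phi)\longmapsto f,\qquad f(y)=\theta+2\pi\int_0^ye^{\phi}\Big/\int_0^{2\pi}e^\phi.
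\]
Let $\mathbb D^\infty$ be the algebra of complex functions on $E$ all of whose Malliavin derivatives lie in $L^p(\nu)$ for every $p<\infty$, and put
\[
D=C^\infty(\T,\mathbb D^\infty)\subset L^2(d\theta\otimes\nu).
\]
We use two standard facts (see \cite[Chapter 5]{B} and \cite[Section 1.5]{N}).
\begin{itemize}
\item A Fr\'echet smooth map from $E$ to a separable Hilbert space, each of whose derivatives is $O(e^{C\|\phi\|})$ for some $C$, is Malliavin smooth with all moments finite. This rests on Fernique's theorem, and on the fact that bounded multilinear maps on $E$ restrict to Hilbert--Schmidt maps on $H$.
\item The divergence $\delta$, which is adjoint to the Malliavin derivative, maps $\mathbb D^{j+1,p}(H)$ continuously to $\mathbb D^{j,p}$ for all $j\ge0$ and $1<p<\infty$.
\end{itemize}

Let $\xi$ be a smooth real function on $\T$. The variation $\delta f=\xi\circ f$ changes $\theta$ by $\xi(\theta)$. It changes $\phi$ by the function $h_\xi$ obtained from $\xi'\circ f$ by subtracting its mean. Since $f\in C^m$, we have $h_\xi\in H$. The map $(\theta,\phi)\mapsto h_\xi$ is smooth with exponential bounds, so the derivation
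\[
X_\xi=\xi(\theta)\partial_\theta+\partial_{h_\xi}
\]
preserves $D$. From $X_\xi f=\xi\circ f$ we get $[X_\xi,X_\eta]=X_{[\xi,\eta]}$, where $[\xi,\eta]=\xi\eta'-\xi'\eta$. The operator
\[
Y_\xi=X_\xi+\tfrac12\big(\xi'(\theta)-\delta(h_\xi)\big)
\]
preserves $D$ and is skew-symmetric. The difference $[Y_\xi,Y_\eta]-Y_{[\xi,\eta]}$ is skew-symmetric and is multiplication by a real function, so it vanishes.

Let $g=f^{-1}$, and let $\operatorname{Sch}(g)=g'''/g'-\frac32(g''/g')^2$. For $p,c_M\in\R$ define
\[
\mathcal M=p\,(g')^2-\frac{c_M}{12}\operatorname{Sch}(g),\qquad\beta(\xi)=\frac1{2\pi}\int_\T\xi'\,\frac{g''}{g'}\,dx.
\]
After the substitution $x=f(y)$, the functions $g''/g'$ and $\partial^j\mathcal M$, $j\le m-3$, become polynomials in $1/f'$ and $f',\dots,f^{(m)}$. Hence $\beta(\xi)$, the Fourier coefficients of $\mathcal M$ and $\mathcal M^2$, and $\|\mathcal M\|^2_{H^{m-3}}$ all belong to $D$. From $X_\xi g=-\xi g'$ we find
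\begin{align*}
X_\xi\mathcal M&=-\xi\mathcal M'-2\xi'\mathcal M+\frac{c_M}{12}\xi''',\\
X_\xi\beta(\eta)-X_\eta\beta(\xi)&=\beta([\xi,\eta])+\frac1\pi\int_\T\xi'\eta''\,dx.
\end{align*}
Extend these formulas to complex $\xi$ by linearity, let $\xi_n=e^{\iu nx}$, and for $c_L\in\R$ put
\[
L(n)=\iu Y_{\xi_n}+\frac{c_L}{24}\big(\beta(\xi_n)+\delta_{n,0}\big),\qquad M(n)=\frac1{2\pi}\int_\T\xi_n\mathcal M\,dx+\frac{c_M}{24}\delta_{n,0}.
\]
These fields are Hermitian, and by the identities above they satisfy the relations of GCA with central charge $(c_L,c_M)$. The norms of $h_\xi$ and of its first derivative are bounded in terms of $\|\xi\|_{C^{m+2}}$. Therefore $\|L(n)\psi\|=O([n]^{m+2})$ for every $\psi\in D$. The truncations of $M^2$ converge weakly by dominated convergence. Finally, a suitable multiple $N$ of $1+\|\mathcal M\|^2_{H^{m-3}}$ satisfies $\sum_k[k]^{2(m-3)}\|M(k)\psi\|^2\le\|N\psi\|^2$. We have proved:

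\begin{proposition}
For all $c_L,c_M\in\R$ and $s\ge0$, GCA with central charge $(c_L,c_M)$ has a representation by Hermitian fields on an inner product space $D\neq0$ with the following properties. The field $L$ is tempered at every vector, the modes of $M^2$ are operators on $D$, and $\sum_k[k]^{2s}\|M(k)\psi\|^2\le\|N\psi\|^2$ for an operator $N$ which commutes with all $M(k)$.
\end{proposition}

Combining this with Theorem \ref{maing} we obtain:

\begin{corollary}\label{iff}
Let $\g$ be a simple Lie algebra. Then $\gw(\g)$ has a tempered unitary representation if and only if $\g=\mathfrak{sl}_2$.
\end{corollary}

\appendix
\section{Poisson bracket calculation}\label{bracket}
Let $\g_\R$ be the split real form of $\g$, with Killing form $(\ ,\ )$ and principal $\mathfrak{sl}_2$-triple $\mathsf e,\mathsf h,\mathsf f$. The centraliser $\g_\R^{\mathsf e}$ has a basis $e_1,\dots,e_r$ such that $[\mathsf h,e_a]=2(d_a-1)e_a$. The vectors $(\ad\mathsf f)^{d_a-1}e_a$ form a basis of the split Cartan subalgebra, on which the Killing form is positive definite. Those with different $d_a$ are orthogonal, so we may choose the $e_a$ to make this basis orthonormal.

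Put $q=\sum_aM^ae_a$. In this gauge the Drinfeld--Sokolov bracket is given by
\[
\sum_a(H^{ac}\xi)\,e_a=\zeta'+[\mathsf f+q,\zeta].
\]
Here $\zeta$ is the unique $\g$-valued function for which the right side lies in $\g^{\mathsf e}$ and $(\zeta,e_a)=\delta_{a,c}\xi$ for all $a$. It has the property (P1) (cf.\ \cite{DS}, \cite{BFO}).

Let $q=0$ and $n=d_c-1$. By invariance of the form, $((\ad\mathsf f)^{2n}e_c,e_a)=(-1)^n\delta_{a,c}$. Hence
\[
\zeta=(-1)^n\sum_{j=0}^{2n}(-1)^j\xi^{(2n-j)}(\ad\mathsf f)^je_c,\qquad\zeta'+[\mathsf f,\zeta]=(-1)^n\xi^{(2n+1)}e_c,
\]
which is (P3).

For $c=1$ and arbitrary $q$, put $t=1/(\mathsf f,e_1)$. Then $\zeta=t\big(\xi(\mathsf f+q)-\frac12\xi'\mathsf h-\frac12\xi''\mathsf e\big)$, and
\[
\zeta'+[\mathsf f+q,\zeta]=t\Big(\xi q'+\xi'\big(q+\tfrac12[\mathsf h,q]\big)-\tfrac12\xi'''\mathsf e\Big).
\]
By (P3) the last term equals $-\xi'''e_1$. This is (P2).

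\section{The case of Wick products}\label{wick}
One may try to avoid Theorem \ref{main3} by subtracting a divergent constant from $M^2$. The next proposition shows that this is not possible.

\begin{proposition}
Replace condition (3) of Definition \ref{def3} by the following one: there are scalars $a_R$ such that for all $k\in\Z$ and $\psi\in D$
\[
\Theta(k)\psi=\lim_{R\to\infty}\big((M^2)_R(k)-\delta_{k,0}\,a_R\big)\psi\qquad\text{in norm.}
\]
Then $a_R$ has a finite limit, and Theorem \ref{main3} remains valid.
\end{proposition}
\begin{proof}
Fix $\psi\ne0$. Let $m_k$ and $\gamma_k$ be as in the proof of Proposition \ref{smooth3}, and put
\[
E_k=M(k)^*M(k),\qquad G_k=M(k+1)M(-k).
\]
The condition for $\Theta(0)$ gives scalars $b_k$ with $(E_k-b_k)\psi\to0$. The condition for $\Theta(1)$ says that $\sum_{k\ge0}G_k\chi$ converges for all $\chi\in D$. By (\ref{LM}),
\[
\<\psi,[L(-1),G_k]\psi\>=-\eps_M\eta_k,\qquad\eta_k=(k+2)m_k-(k-1)m_{k+1}.
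\]
So $\sum_k\eta_k$ converges, and by (\ref{gamma}) the sequence $\gamma_k$ has a limit $\gamma\ge0$.

Suppose that $\gamma>0$. Then $b_k\|\psi\|^2=m_k+o(1)\sim\gamma k^3$, so $\|G_k\psi\|^2=\<E_k\psi,E_{k+1}\psi\>\to\infty$. This contradicts $G_k\psi\to0$. Hence $\gamma=0$, and Abel summation in (\ref{gamma}) gives $\gamma_k=O(k^{-4})$, that is, $m_k=O(1/k)$. From
\[
\sum_{k=2}^R\eta_k=4\sum_{k=2}^Rm_k-(R-1)m_{R+1}
\]
we conclude that $\sum_km_k<\infty$. Thus $a_R$ tends to a finite limit $a$, and $\Theta(0)+a$ is the weak limit of $(M^2)_R(0)$.

The proof of Proposition \ref{smooth3} uses (\ref{WV}) only for $n+k\ne0$, so it applies with $\Theta(0)+a$ in place of $\Theta(0)$. The proof of Theorem \ref{main3} is unchanged.
\end{proof}

\end{document}
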